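\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\title{A short proof of the linear Ramsey bound for\\ cliques versus powers of monotone paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Gishboliner, Jin and Sudakov proved that the ordered Ramsey number of $K_{s+1}$ versus the $t$-th power of an $n$-vertex monotone path is at most $(24s^3)^{st}n$, settling a conjecture of Mubayi and Suk. We give an elementary proof, less than a page long, of the stronger bound $t^{3s}n$ for $t\ge2$. A fractional form of the argument recovers a theorem of Gir\~ao, Janzer and Janzer, and shows that the diagonal ordered Ramsey number of a fixed power of a monotone path is quadratic.
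\end{abstract}

\section{Introduction}

An \emph{ordered graph} is a graph together with a linear order on its vertices, and copies of it are required to respect this order. For ordered graphs $G$ and $H$, we write $R_<(G,H)$ for the least $N$ such that coloring the pairs of $[N]=\{1,\dots,N\}$ red and blue always produces a red $G$ or a blue $H$. The \emph{$t$-th power of the monotone path}, denoted $P_n^t$, has vertex set $[n]$, with two vertices adjacent when they differ by at most $t$. Its subgraphs are the ordered graphs of bandwidth at most $t$, which explains its role in the foundational papers \cite{BCKK,CFLS}; see \cite{Balko} for a survey.

The classical argument of Erd\H{o}s and Szekeres \cite{ES} shows that $R_<(K_{s+1},P_n^1)=s(n-1)+1$. Mubayi and Suk \cite{MS} conjectured that the growth in $n$ is linear for every fixed $s$ and $t$, and came within a polylogarithmic factor of this. Gishboliner, Jin and Sudakov \cite[Theorem~1.1]{GJS} proved the conjecture in the form
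\begin{equation}\label{eq:GJS}
R_<(K_{s+1},P_n^t)\le (24s^3)^{st}n .
\end{equation}
Their proof arranges blue cliques along an ordered forest and links them using Hall's theorem. The simplest earlier proof that we know of is due to Gir\~ao, Janzer and Janzer \cite[Remark~3.5]{GJJ}, and gives $s^{O(st)}n$. It finds a long sequence of large blue cliques, cuts each into pieces, and records a longest-path function for each piece. A lemma on sequences of functions then selects some of the pieces, and a density lemma joins two of them by a blue $K_{t,t}$.

Our main purpose is to give a simpler proof. It uses no large blue cliques, no lemma on sequences and no density argument, only a short induction on $s$ followed by a direct count. It also gives a better bound.

\begin{theorem}\label{thm:main}
For all $s,n\ge1$ and $t\ge2$, we have $R_<(K_{s+1},P_n^t)\le t^{3s}n$.
\end{theorem}

\noindent
Since $t^3\le 8^t$ and $P_n^1\subseteq P_n^2$, it follows that $R_<(K_{s+1},P_n^t)\le 8^{st}n$ for all $s,t,n\ge1$. This contains \eqref{eq:GJS}.

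The method has two further consequences. Using a considerably longer argument, Gir\~ao, Janzer and Janzer \cite{GJJ} showed that the coefficient of $n$ can be taken polynomial in $\binom{s+t}{s}$, which beats Theorem~\ref{thm:main} when $s$ is much larger than $t$. We obtain a short proof of their result as well.

\begin{theorem}\label{thm:binomial}
For all $s,n\ge1$ and $t\ge2$, we have $R_<(K_{s+1},P_n^t)\le 4\binom{s+t}{s}^{27}n$.
\end{theorem}

The second consequence concerns $R_<(P_n^t,P_n^t)$ for fixed $t$. A polynomial bound was first proved in \cite{BCKK}. The exponent was lowered to $4t-2$ in \cite{GJS} and to $4+o(1)$ in \cite{GJJ}, where it was asked whether $2+o(1)$ is the truth. The answer is yes, and the next bound is of the right order because $R_<(P_n^1,P_n^1)=(n-1)^2+1$.

\begin{theorem}\label{thm:diagonal}
For every $t\ge2$, we have $R_<(P_n^t,P_n^t)=O_t(n^2)$.
\end{theorem}

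Section~\ref{sec:main} contains the entire proof of Theorem~\ref{thm:main}, and hence of \eqref{eq:GJS}. The two further results are proved in Section~\ref{sec:fractional}, and Section~\ref{sec:remarks} lists some questions.

\paragraph{Notation:} Throughout, $t\ge2$, and we work with a red/blue coloring of the pairs of $[N]$. A \emph{$k$-clique} is a clique with $k$ vertices, and $R(K_a,K_b)$ is the usual Ramsey number.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The plan is to label each blue $t$-clique by the length of the longest blue path power ending in it. For every threshold $\ell$, we cover the vertices by a few sets, in each of which the labels are all above $\ell$ or all below $\ell$. As $\ell$ grows, each vertex must pass from a set of the first kind to a set of the second kind, and only a bounded number of vertices can do so at any one step.

For a blue $t$-clique $T$, let $\chi(T)$ be the largest $m$ such that $T$ is the set of the last $t$ vertices of a blue $P_m^t$ in $[N]$. This labeling is taken from \cite[Section~3]{GJS}, and extends the one in Seidenberg's proof \cite{Seidenberg} of the Erd\H{o}s--Szekeres lemma. If a blue clique has more than $t$ vertices, of which the first $t$ form $T$ and the last $t$ form $T'$, then
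\begin{equation}\label{eq:extend}
\chi(T)<\chi(T'),
\end{equation}
because the rest of the clique can be appended to any blue $P_m^t$ ending in $T$.

\begin{definition}\label{def:lowhigh}
A set $X\subseteq[N]$ is \emph{$\ell$-low} if $\chi(T)<\ell$ for every blue $t$-clique $T\subseteq X$, and \emph{$\ell$-high} if $\chi(T)>\ell$ for every blue $t$-clique $T\subseteq X$.
\end{definition}

The following lemma is the heart of the proof. The step of passing to the $t$ red neighborhoods of a blue $t$-clique was used by Mubayi and Suk \cite[Theorem~1.4]{MS}, and the resulting branching resembles Monien's construction of representative families \cite{Monien}.

\begin{lemma}\label{lem:cover}
Let $s,\ell\ge0$. Every set $U\subseteq[N]$ with no red $K_{s+1}$ is the union of fewer than $t^s$ sets that are $\ell$-low and fewer than $t^s$ sets that are $\ell$-high.
\end{lemma}

\begin{proof}
We use induction on $s$. If $s=0$, then $U$ is empty and no sets are needed. Let $s\ge1$. If $U$ is $\ell$-low, then one set suffices. Otherwise, among the blue $t$-cliques $T\subseteq U$ with $\chi(T)\ge\ell$, choose one whose last vertex $x$ is as small as possible. Put
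\[
L=\{v\in U: v<x\},\qquad
H=\{x\}\cup\{v\in U: v>x \text{ and all edges from $v$ to $T$ are blue}\}.
\]
The set $L$ is $\ell$-low by the choice of $x$. The set $H$ is $\ell$-high: if $T'\subseteq H$ is a blue $t$-clique, then $T\cup T'$ is a blue clique on at least $2t-1>t$ vertices which begins with $T$ and ends with $T'$, so $\chi(T')>\chi(T)\ge\ell$ by \eqref{eq:extend}.

Every other vertex of $U$ is a red neighbor of one of the $t$ vertices of $T$. Each of these $t$ red neighborhoods in $U$ has no red $K_s$, so we can cover it by induction. In total we use at most $1+t(t^{s-1}-1)<t^s$ sets of each kind.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $[N]$ contains no red $K_{s+1}$ and no blue $P_n^t$. Then $[N]$ is both $0$-high and $n$-low. For each $0\le\ell\le n$, cover $[N]$ by a family $\mathcal L_\ell$ of $\ell$-low sets and a family $\mathcal H_\ell$ of $\ell$-high sets, each with fewer than $t^s$ members. For $0<\ell<n$ these come from Lemma~\ref{lem:cover}, and at the ends we take $\mathcal H_0=\mathcal L_n=\{[N]\}$ and $\mathcal L_0=\mathcal H_n=\emptyset$.

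Given a vertex $v$, take the least $\ell$ such that $v$ lies in a member of $\mathcal L_\ell$. Then $1\le\ell\le n$, and
\[
v\in H\cap L\quad\text{for some } H\in\mathcal H_{\ell-1} \text{ and } L\in\mathcal L_\ell .
\]
So $[N]$ is covered by at most $t^{2s}n$ intersections of this form. None of them contains a blue $t$-clique $T$, since that would give $\ell-1<\chi(T)<\ell$. Each therefore has fewer than $R(K_{s+1},K_t)\le\binom{s+t-1}{s}\le t^s$ vertices, by the Erd\H{o}s--Szekeres bound \cite{ES}. Hence $N<t^{3s}n$.
\end{proof}

\section{Proof of Theorems~\ref{thm:binomial} and~\ref{thm:diagonal}}\label{sec:fractional}

For these two results we use a fractional version of Lemma~\ref{lem:cover}. Define $\chi$ on red $t$-cliques in the same way as on blue ones, using red path powers. We may then call a set low or high \emph{in red} or \emph{in blue}.

We need von Neumann's minimax theorem \cite{vN} in the following form. Let $\mathcal F$ be a family of subsets of $[N]$, and suppose that every probability distribution on $[N]$ gives weight at least $\varepsilon$ to some member of $\mathcal F$. Then there is a random member $X$ of $\mathcal F$ with $\Pr[v\in X]\ge\varepsilon$ for every $v\in[N]$. In the next proof, fixing the middle of a clique follows \cite[Theorem~1.5]{MS}, and comparing the numbers of cliques of nearby sizes follows \cite[Section~3]{GJJ}.

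\begin{lemma}\label{lem:fractional}
Let $C\subseteq\{\mathrm{red},\mathrm{blue}\}$ be nonempty, let $R\ge 3t$, and suppose that every $R$ vertices contain a monochromatic $3t$-clique whose color is in $C$. Fix an integer $\ell_c$ for each $c\in C$. Then there is a random set $X$, always $\ell_c$-low or $\ell_c$-high in some color $c\in C$, such that $\Pr[v\in X]\ge R^{-4}$ for every vertex $v$.
\end{lemma}

\begin{proof}
Let $\mu$ be a probability distribution on $[N]$. By the minimax theorem, it suffices to find one such set of weight at least $R^{-4}$. Singletons are low, so we may assume that $\mu(v)<R^{-4}$ for all $v$. Let $w_k$ be the sum of $\prod_{v\in K}\mu(v)$ over all monochromatic $k$-cliques $K$ with color in $C$. With probability at least $1/2$, a sequence of $R$ independent samples from $\mu$ has no repetition, and so contains such a clique of size $3t$. The union bound gives $R^{3t}w_{3t}\ge1/2$, and thus $w_{3t}\ge R^{-4t}$. As $w_t\le1$, some $k\in\{t,t+2,\dots,3t-2\}$ satisfies $w_{k+2}\ge R^{-4}w_k>0$.

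For a $k$-clique $K$ of color $c\in C$, let $K^-$ and $K^+$ consist of the vertices before $K$ and after $K$, respectively, that are joined to all of $K$ in color $c$. Grouping the $(k+2)$-cliques by their middle $k$ vertices gives $w_{k+2}\le w_k\max_K\mu(K^-)\mu(K^+)$. So for some $K$, both $K^-$ and $K^+$ have weight at least $R^{-4}$. Let $c$ be its color, and take any $T\subseteq K$ of size $t$. By \eqref{eq:extend}, if $\chi(T)\ge\ell_c$ then $K^+$ is $\ell_c$-high in color $c$, and otherwise $K^-$ is $\ell_c$-low in color $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binomial}]
Suppose that there is no red $K_{s+1}$ and no blue $P_n^t$. Put $R=R(K_{s+1},K_{3t})$, so that $R\le\binom{s+3t}{s}\le\binom{s+t}{s}^3$. For each $0<\ell<n$, independently take a random set from Lemma~\ref{lem:fractional} with $C=\{\mathrm{blue}\}$ and threshold $\ell$. Write it as $L_\ell\cup H_\ell$, where $L_\ell$ is $\ell$-low, $H_\ell$ is $\ell$-high, and one of them is empty. Set $H_0=L_n=[N]$ and $L_0=H_n=\emptyset$.

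For a vertex $v$, the least $\ell$ with $\Pr[v\in L_\ell]\ge R^{-4}/2$ also satisfies $\Pr[v\in H_{\ell-1}]\ge R^{-4}/2$. As before, $H_{\ell-1}\cap L_\ell$ has no blue $t$-clique. By independence,
\[
\frac{N}{4R^8}\le\sum_{\ell=1}^n\mathbb E\,|H_{\ell-1}\cap L_\ell|<nR,
\]
and so $N<4R^9n$.
\end{proof}

In the diagonal case there is a threshold for each color, so we work in the grid $\Gamma=\{0,\dots,n\}^2$, with points $p=(p_{\mathrm{red}},p_{\mathrm{blue}})$. Two distinct points are \emph{neighbors} if they differ by at most $1$ in each coordinate. The Hex theorem (see \cite{Gale}) implies that for every red/blue coloring of $\Gamma$, there are a color $c$ and a path of neighboring points of color $c$ from the side $p_c=0$ to the side $p_c=n$.

\begin{proof}[Proof of Theorem~\ref{thm:diagonal}]
Suppose that there is no monochromatic $P_n^t$. Put $R=R(K_{3t},K_{3t})$, $\varepsilon=R^{-4}/4$ and $\delta=\varepsilon^2/(64t^t)$. Say that a set has \emph{type $(c,+)$ at $p$} if it is $p_c$-high in color $c$, and \emph{type $(c,-)$ at $p$} if it is $p_c$-low in color $c$. We call these two types \emph{opposite}. Sets having types $(c,+)$ and $(c,-)$ at neighboring points have no $t$-clique of color $c$ in their intersection. Every set is $0$-high and $n$-low. So whenever we choose a type of color $c$ at $p$ below, we can and do choose the sign $+$ if $p_c=0$ and the sign $-$ if $p_c=n$.

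To each $p\in\Gamma$ we attach two random sets $X_p$ and $Y_p$, with all of these sets independent. The set $X_p$ is given by Lemma~\ref{lem:fractional} for both colors, with $\ell_c=p_c$. To sample $Y_p$, choose a neighbor $q$ of $p$ and a color $c$ uniformly at random, and let $U$ be the intersection of fresh independent copies of $X_p$ and $X_q$. If $U$ has a $t$-clique of color $c$, put $Y_p=\emptyset$. Otherwise apply Lemma~\ref{lem:cover} with $s=t-1$, swapping the colors if necessary. It writes $U$ as a union of $2t^t$ possibly empty sets, each having a type of the other color at $p$. Let $Y_p$ be one of them, chosen uniformly.

Fix a vertex $v$. For each $p$, choose a type $\sigma(p)$ such that, with probability at least $\varepsilon$, the set $X_p$ contains $v$ and has type $\sigma(p)$ at $p$. Call $p$ \emph{critical} if it has a neighbor $q$ with $\sigma(q)$ opposite to $\sigma(p)$. Suppose that this is the case, and let $c$ be the color of $\sigma(p)$. When sampling $Y_p$, we pick this $q$ and this $c$ with probability at least $1/16$. Given that, with probability at least $\varepsilon^2$ the set $U$ contains $v$ and has no $t$-clique of color $c$. Hence there is a type $\tau(p)$ of the other color such that
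\begin{equation}\label{eq:critical}
\Pr\big[\,v\in Y_p,\ Y_p\text{ has type $\tau(p)$ at $p$, and $Y_p$ has no $t$-clique of color $c$}\,\big]\ge\delta .
\end{equation}
If $p$ is not critical, put $\tau(p)=\sigma(p)$.

Give each $p$ the color of $\tau(p)$ and apply the Hex theorem. The resulting path starts with sign $+$ and ends with sign $-$, so there are neighbors $p,q$ with $\tau(p)$ opposite to $\tau(q)$. At least one of them is critical, since otherwise $\sigma(p)$ and $\sigma(q)$ would be opposite, making both critical. Say that $p$ is critical. Let $Z=Y_q$ if $q$ is critical, and $Z=X_q$ otherwise. With probability at least $\delta^2$, the event in \eqref{eq:critical} holds and $Z$ contains $v$ and has type $\tau(q)$ at $q$. In that case $Y_p\cap Z$ contains $v$ and has no monochromatic $t$-clique: one color is excluded by the opposite types, and the other by \eqref{eq:critical}. Thus $|Y_p\cap Z|<R$.

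There are at most $16(n+1)^2$ sets of the form $Y_p\cap X_q$ or $Y_p\cap Y_q$ with $p,q$ neighbors. We have shown that those of size less than $R$ cover any given vertex with probability at least $\delta^2$. Taking expectations gives $\delta^2N\le16(n+1)^2R$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:remarks}

A construction in \cite[Section~5]{GJS} shows that
\[
R_<(K_{s+1},P_n^t)>\big(R(K_{s+1},K_{t+1})-1\big)\lfloor (n-1)/t\rfloor .
\]
It is therefore natural to ask whether the coefficient of $n$ can be brought down to the Erd\H{o}s--Szekeres bound for $R(K_{s+1},K_{t+1})$.

\begin{problem}
Is $R_<(K_{s+1},P_n^t)=O\big(\binom{s+t}{s}n\big)$, with an absolute implied constant?
\end{problem}

With $q$ colors, the ordered Ramsey number of $P_n^1$ is $(n-1)^q+1$. Theorem~\ref{thm:diagonal} shows that for $q=2$, taking a fixed power changes this by only a constant factor.

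\begin{problem}
Is the $q$-color ordered Ramsey number of $P_n^t$ at most $O_{q,t}(n^q)$ for every $q\ge3$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Balko} M.~Balko, A survey on ordered Ramsey numbers, arXiv:2502.02155.

\bibitem{BCKK} M.~Balko, J.~Cibulka, K.~Kr\'al and J.~Kyn\v{c}l, Ramsey numbers of ordered graphs, \emph{Electron. J. Combin.} 27 (2020), P1.16.

\bibitem{CFLS} D.~Conlon, J.~Fox, C.~Lee and B.~Sudakov, Ordered Ramsey numbers, \emph{J. Combin. Theory Ser. B} 122 (2017), 353--383.

\bibitem{ES} P.~Erd\H{o}s and G.~Szekeres, A combinatorial problem in geometry, \emph{Compositio Math.} 2 (1935), 463--470.

\bibitem{Gale} D.~Gale, The game of Hex and the Brouwer fixed-point theorem, \emph{Amer. Math. Monthly} 86 (1979), 818--827.

\bibitem{GJJ} A.~Gir\~ao, B.~Janzer and O.~Janzer, Ordered Ramsey numbers of powers of paths, arXiv:2401.02360.

\bibitem{GJS} L.~Gishboliner, Z.~Jin and B.~Sudakov, Ramsey problems for monotone paths in graphs and hypergraphs, arXiv:2308.04357.

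\bibitem{Monien} B.~Monien, How to find long paths efficiently, \emph{Ann. Discrete Math.} 25 (1985), 239--254.

\bibitem{MS} D.~Mubayi and A.~Suk, Ramsey numbers of cliques versus monotone paths, arXiv:2303.16995.

\bibitem{vN} J.~von Neumann, Zur Theorie der Gesellschaftsspiele, \emph{Math. Ann.} 100 (1928), 295--320.

\bibitem{Seidenberg} A.~Seidenberg, A simple proof of a theorem of Erd\H{o}s and Szekeres, \emph{J. London Math. Soc.} 34 (1959), 352.

\end{thebibliography}

\end{document}
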